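\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\OPT{\mathrm{OPT}}
\def\ex{\mathrm{ex}}
\def\ph{\mathrm{ph}}
\def\Z{\mathbb{Z}}
\def\N#1{\|#1\|}

\title{Farthest Insertion Has Unbounded Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ cities in a metric space, an \emph{insertion heuristic} builds a
traveling salesman tour by adding the cities one at a time, each in its
cheapest position. \emph{Farthest insertion} always adds the city farthest
from the current tour. Its approximation ratio has been known to be
$O(\log n)$ since 1977, and it has been an open problem whether the ratio is
bounded by a constant.

We show that it is not: the ratio is $\Omega(\log n/\log\log n)$, however
ties are broken. The same construction raises the lower bound for
\emph{random} insertion in general metrics from
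$\Omega(\log\log n/\log\log\log n)$ to $\Omega(\log n/(\log\log n)^2)$. We
control the heuristic through an acyclic charging argument on triangles,
resembling one in the analysis of light spanners.
\end{abstract}

\section{Introduction}

\subsection{Insertion Heuristics}

Let $d$ be a metric on $n$ cities, and let $\OPT$ be the length of a shortest
tour through them. Suppose we have a tour of some of the cities, and $x$ is
not among them. To \emph{insert} $x$, we find a tour edge $\{u,v\}$
minimizing $d(u,x)+d(x,v)-d(u,v)$, and replace it by $\{u,x\}$ and
$\{x,v\}$. An \emph{insertion heuristic} starts from one city and inserts the
others in some order. In \emph{farthest insertion}, the next city is one
whose distance to the nearest tour city is largest. (A common variant starts
from a farthest pair.) In \emph{random insertion}, the cities come in
uniformly random order.

Rosenkrantz, Stearns and Lewis~\cite{RSL} proved that every order yields a
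tour of length at most $(\lceil\log_2 n\rceil+1)\cdot\OPT$. For the
``nearest'' and ``cheapest'' orders they improved the factor to $2$. The
corresponding question for farthest insertion goes back to their paper:

\begin{question}\label{q:main}
Does farthest insertion have a constant approximation ratio for the metric
TSP?
\end{question}

\subsection{Motivation}

In experiments, farthest and random insertion give noticeably shorter tours
than the two rules with a guarantee of $2$~\cite{Bentley,JM}. One would
naturally hope to explain this by a worst-case bound.

Some insertion orders are bad. Azar~\cite{Azar} and Bafna, Kalyanasundaram
and Pruhs~\cite{BKP} found point sets in the plane, together with orders,
having ratio $\Omega(\log n/\log\log n)$. Azar also proved a lower bound of
$\Omega(\log\log n/\log\log\log n)$ for random insertion. For farthest
insertion, Hurkens~\cite{Hurkens} gave instances with ratio approaching $6.5$
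in general metrics, and about $2.43$ in the plane. We know of no later
improvement to these bounds.

The difficulty is that farthest insertion works from coarse scales to fine
ones, everywhere at once. Wherever the cities look like a line and the tour
already follows that line by short edges, further cities are inserted almost
for free. Wherever they do not look like a line, the optimal tour has to pay
as well.

\subsection{Our Work}

We answer Question~\ref{q:main} in the negative.

\begin{theorem}\label{thm:far}
For every large $n$ there is a metric on $n$ cities where farthest insertion
returns a tour of length $\Omega(\log n/\log\log n)\cdot\OPT$. This holds
for a suitable starting city, and also when starting from a farthest pair,
however ties are broken.
\end{theorem}

\begin{theorem}\label{thm:rand}
For every large $n$ there is a metric on $n$ cities where, with probability
$1-o(1)$, random insertion returns a tour of length
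$\Omega(\log n/(\log\log n)^2)\cdot\OPT$.
\end{theorem}

So both heuristics have ratio $(\log n)^{1-o(1)}$. The proofs are in
Sections~\ref{sec:main} and~\ref{sec:rand}. They concern general metrics,
and leave the Euclidean case open.

Our argument has a parallel in the work of Grigni and Hung~\cite{GH} on light
spanners. Using the charging schemes of~\cite{GS}, they let an edge charge
the other two sides of a triangle, arrange these moves in a forest, and add
up the slack of the moves in an acyclic scheme. They also exhibit an obstacle
to their method: when triangles are nested like a binary tree, every level
can cost a constant fraction of the minimum spanning tree.

An insertion is also a triangle move. We superimpose $q$ shifted binary
nests of triangles on one line, so that the heuristic runs along the line $q$
times where a good tour runs along it once. We then sum triangle slacks,
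level by level, to show that each city strictly prefers its own nest
(Lemma~\ref{lem:charge}). Three further ingredients are familiar: request
sequences that refine one level at a time~\cite{IW,AA}, additive vertex
penalties~\cite{HK}, and duplicating cities to steer a random
order~\cite{Azar}.

\section{Preliminaries}

\subsection{Triangle Moves and Heights}

When $x$ is inserted into an edge $e$, we say that $x$ \emph{splits} $e$, and
we call the two new edges the \emph{children} of $e$. This organizes the
edges of a run into a forest. In the final tour, each earlier edge has been
replaced by a path at least as long.

Our metrics have the form $d(x,y)=\omega(x,y)+h(x)+h(y)$ for $x\neq y$, where
$\omega$ is symmetric (possibly negative) and $h(x)$ is the \emph{height} of
$x$. The \emph{excess} of $x$ on $e=\{u,v\}$ is
\[
\ex(x,e)=\omega(u,x)+\omega(x,v)-\omega(u,v).
\]
Splitting $e$ costs $\ex(x,e)+2h(x)$, so $x$ always splits an edge of least
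excess. Heights affect only the order in which cities are chosen.

\subsection{A Dyadic Metric on the Line}

Fix an integer $b\geq4$, and let
\[
q=2^b-1,\qquad \theta=2^{-b},\qquad \sigma=2-\theta,\qquad
\gamma=2/\sigma,\qquad \alpha=\log_2\sigma .
\]
Then $1/2<\alpha<1$, $\theta/(\sigma-1)=1/q$, and
$\gamma^b\leq(1-b\theta/2)^{-1}\leq8/7$. For $j\in\Z$, let $g_j=2^{-j}/q$.

For $i\in\Z$, a \emph{step of level $i$} is one of the numbers $\pm2^{-i}$.
Its \emph{weight} is $\sigma^{-i}=(2^{-i})^\alpha$, which is $\gamma^i$ per
unit of length. So replacing a step by its two halves multiplies its weight
by $\gamma$. A \emph{route} for a real number $t$ is a finite or countable
family of steps, of finite total weight, with sum $t$. (Such a sum converges
absolutely.) Let $\N{t}$ be the infimum of the weights of routes for $t$.
This function is symmetric and subadditive, and $\N{2t}=\sigma\N{t}$.

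\begin{lemma}\label{lem:snow}
We have $|t|^\alpha\leq\N{t}\leq|t|^\alpha/(1-\theta)$, and
$\N{2^{-i}}=\sigma^{-i}$.
\end{lemma}

\begin{proof}
The lower bound holds because $|t|^\alpha$ is subadditive, and it is attained
by a single step. For the upper bound, write $t>0$ as a sum of powers of two
$s_1>s_2>\cdots$, and let $t_m=s_m+s_{m+1}+\cdots$. Since $t_{m+1}\leq s_m$,
concavity gives
$t_m^\alpha-t_{m+1}^\alpha\geq(2s_m)^\alpha-s_m^\alpha=(1-\theta)s_m^\alpha$.
Now sum over $m$. \qed
\end{proof}

Passing through the midpoint of a step of level $j-1$ adds weight
$2\sigma^{-j}-\sigma^{-j+1}=\sigma^{-j}/(q+1)$. The next lemma shows that
passing through a shifted point is strictly more expensive. The reason is
that we then pay for a triangle at every finer level.

\begin{lemma}\label{lem:charge}
Suppose $v-u\in2^{-j}\Z$ and $x-u\in g_j\Z\setminus2^{-j}\Z$. Then
\[
\N{x-u}+\N{v-x}-\N{v-u}\geq\sigma^{-j}/q .
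\]
\end{lemma}

\begin{proof}
By scaling we may assume $j=0$. Take routes for $x-u$ and for $v-x$, and let
$w$ be the weight of their union. For $i\geq0$, let $w_i$ be the weight of
its steps of level at most $i$, and let $n_i$ be the signed sum of the
remaining steps. Since $v-u$ is an integer, $n_i$ is a multiple of $2^{-i}$.
We may therefore shortcut the remaining steps by $2^i|n_i|$ steps of level
$i$. This gives a route for $v-u$ of weight
\[
C_i=w_i+\gamma^i|n_i|\leq w .
\]
In particular $C_0\geq\N{v-u}$. Since $n_i$ is the sum of $n_{i+1}$ and the
steps of level $i+1$, we have $C_{i+1}\geq w_i+\gamma^{i+1}|n_i|$. Hence
\[
C_{i+1}-C_i\geq(\gamma-1)\gamma^i2^{-i}=\theta\sigma^{-i-1}
\qquad\mbox{whenever } n_i\neq0 .
\]
Note that $\sum_{i\geq m}\theta\sigma^{-i-1}=\sigma^{-m}/q$. So if no $n_i$
vanishes, then $w\geq C_0+1/q$.

Otherwise let $m$ be the least index with $n_m=0$. Then
$w_m=C_m\geq C_0+(1-\sigma^{-m})/q$. As $q$ is odd, $x-u$ is at least
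$2^{-m}/q$ away from $2^{-m}\Z$. So in the route for $x-u$, the steps of
level above $m$ weigh at least $(2^{-m}/q)^\alpha\geq\sigma^{-m}/q$. Again
$w\geq C_0+1/q$. \qed
\end{proof}

The function $\N{t}$ is not monotone in $|t|$, but it behaves monotonically
at the values $g_j$.

\begin{lemma}\label{lem:mono}
If $|t|<g_j$ then $\N{t}<\N{g_j}$. If $t$ is a nonzero multiple of $g_j$
then $\N{t}\geq\N{g_j}$.
\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem:snow}, as
$\sigma\geq1/(1-\theta)$. For the first, scale so that $j=0$. Let
$\tau=\theta^\alpha=\gamma^b\theta$, so $\theta<\tau\leq8\theta/7$.

Consider a route for $1/q$. If it contains the step $+\theta$, its weight is
at least $\tau+\N{\theta/q}=\tau+\tau\N{1/q}$. If it contains $-\theta$ or a
longer step, its weight is at least $\sigma\tau\geq\tau/(1-\tau)$. If all its
steps are shorter than $\theta$, its weight is at least
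\[
\frac{\gamma^{b+1}}{q}=\frac{\tau}{(1-\theta/2)(1-\theta)}
\geq\frac{\tau}{1-\tau}.
\]
Together these cases imply $\N{1/q}\geq\tau/(1-\tau)$.

Now suppose $0\leq t<1/q=\theta+\theta^2+\cdots$. For some $m\geq0$ we have
$t=\theta+\cdots+\theta^m+t'$ with $0\leq t'<\theta^{m+1}$. By
Lemma~\ref{lem:snow},
$\N{t}\leq\tau+\cdots+\tau^m+\tau^{m+1}/(1-\theta)<\tau/(1-\tau)$. \qed
\end{proof}

\section{Main Argument}\label{sec:main}

Let $J=6b\,2^b$, so that $\gamma^J\geq e^{\theta J/2}\geq q^3$. Let
$L=g_{-b-2}=4(q+1)/q$. By Lemma~\ref{lem:snow}, $\N{t}\leq L/(1-\theta)<5$
whenever $|t|\leq L$. We describe the instance in three parts.

\emph{Ground Cities}. Define nested intervals by $I_j=[0,L]$ for
$-b-2\leq j\leq0$, and $I_j=[1-2^{-j},\,2+2^{-j}]$ for $1\leq j\leq J$. Let
$G_j=I_j\cap g_j\Z$; this grid contains both ends of $I_j$. The \emph{ground
cities} are the points of $\bigcup_jG_j$. The \emph{level} of a ground city
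is the least $j$ for which it lies in $G_j$. So the lowest level is
$\{0,L\}$, and each further level $j$ consists of the odd multiples of $g_j$
in $I_j$.

\emph{Raised Cities}. Two reals are on the same \emph{strand} if their
difference is a dyadic rational. For $j\geq0$, two points of $g_j\Z$ are on
the same strand exactly when they differ by a multiple of $2^{-j}$. List the
$k=4q+5$ points of $G_0$ strand by strand, each strand from left to right,
ending with the strand of $L$. Create \emph{raised cities} $p_1,\ldots,p_k$
at these positions, so that $p_k$ is at $L$. Add one more city $p_0$, which
has no position. Inside $\N{\cdot}$, a city stands for its position.

\emph{Distances}. Let $W=9k$. For cities $x,y\neq p_0$, let
$\omega(x,y)=\N{x-y}$, except that $\omega(x,y)=0$ if they are raised cities
on different strands. Let $\omega(p_0,x)=0$ for ground cities $x$, let
$\omega(p_0,p_1)=-9k$, and let $\omega(p_0,p_i)=-9i$ for $i\geq2$. Thus
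$|\omega|\leq W$. Ground cities have height $0$, and $h(p_i)=3W(k+1-i)$ for
$0\leq i\leq k$.

The resulting $d$ is positive. The triangle inequality asks that
$\ex(x,e)+2h(x)\geq0$ for every pair $e$ not containing $x$. For a ground
city the excess is nonnegative, and for any other city $2h(x)\geq6W$. So $d$
is a metric.

For $i\geq0$, a \emph{chord of level $i$} is an edge whose two positions lie
in $g_i\Z$ and differ by $2^{-i}$. It lies on one strand, and it has
$\omega=\sigma^{-i}$.

\begin{proof}[of Theorem~\ref{thm:far}]
Start from $p_0$ or from a farthest pair. By Lemma~\ref{lem:order} (below),
the heuristic takes $p_0,\ldots,p_k$, and then the ground cities level by
level. By Lemma~\ref{lem:run} (below), its final tour has a chord of level
$J$ starting at each point of $g_J\Z\cap[1,2)$. So its length is at least
$q2^J\sigma^{-J}=q\gamma^J$.

For comparison, visit $p_0,\ldots,p_k$ and then the ground cities from left
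to right. The $k+2$ edges that meet some $p_i$ have length $O(q^2)$ each.
Each gap $t$ between consecutive ground cities is at least $g_J$, so
$\N{t}\leq t\,g_J^{\alpha-1}/(1-\theta)$. Also
$g_J^{\alpha-1}=q^{1-\alpha}\gamma^J\leq\gamma^{b+J}$. Summing,
\begin{equation}\label{eq:opt}
\OPT\leq O(q^3)+5\gamma^{b+J}=O(\gamma^J).
\end{equation}
The ratio is therefore $\Omega(q)$, with $2^{O(q\log q)}$ cities.

Given $n$, choose the largest $b$ for which there are at most $n$ cities;
then $q=\Omega(\log n/\log\log n)$. To reach exactly $n$, add clones of $p_0$
at a tiny distance from it and from each other. All but one of these
interchangeable cities are inserted last, and the estimates are unaffected.
\qed
\end{proof}

\begin{lemma}\label{lem:order}
The unique farthest pair is $\{p_0,p_1\}$. Starting from $p_0$, farthest
insertion takes $p_1,\ldots,p_k$ in order, and then the ground cities in
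nondecreasing order of level.
\end{lemma}

\begin{proof}
The distance from $x$ to a set $S$ not containing it is
$h(x)+\min_{y\in S}(\omega(x,y)+h(y))$. The second term varies with $x$ by at
most $2W$, while distinct heights differ by at least $3W$. So the $p_i$ come
first, in order. The same comparison identifies the farthest pair.

At this point a ground city $x$ is at distance $3W+\N{L-x}$ from the tour.
By Lemma~\ref{lem:mono}, the city $0$ comes next. From now on only ground
cities matter for the distance to the tour, so $L$ follows.

Now suppose the tour contains all ground cities of level below $j$, and none
of level above $j$. Its ground cities all lie in $g_j\Z$. By
Lemma~\ref{lem:mono}, a missing city of level $j$ is at distance at least
$\N{g_j}$ from the tour. A city of higher level lies in
$I_{j-1}\setminus g_j\Z$, so it differs by less than $g_j$ from a point of
$G_{j-1}$. Its distance to the tour is less than $\N{g_j}$. Hence level $j$
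is completed first. \qed
\end{proof}

We need two more kinds of edge. A \emph{link} is an edge of the cycle
$p_0p_1\cdots p_k$ that meets $p_0$ or joins different strands. The other
edges of this cycle are chords of level $0$. A \emph{stub} joins a raised
city to the ground city at the same position. The \emph{span} of a chord or
stub is the closed interval between its positions. For a ground city $x$,
\begin{align}
\ex(x,e)&>1 &&\mbox{if $e$ is a link,}\label{eq:link}\\
\ex(x,e)&\geq t^\alpha &&\mbox{if $e$ is a chord or stub, and $x$ is $t$
away from its span.}\label{eq:span}
\end{align}
For (\ref{eq:link}), a link at $p_0$ has $\omega=-9k$, and any other link has
$\omega=0$ and positions more than $2$ apart. For (\ref{eq:span}), if $t>0$
then by Lemma~\ref{lem:snow} the farther endpoint contributes at least
$\omega(e)$, and the nearer one at least $t^\alpha$.

Suppose $x$ has level $j\geq1$. As $q$ is odd, both points $x\pm2^{-j}$ lie
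in $G_{j-1}$. A chord with these positions is called the \emph{home} of $x$.
The excess of $x$ on its home is $\sigma^{-j}/(q+1)$.

\begin{lemma}\label{lem:home}
Let $x$ have level $j\geq1$, and let $e$ be a link, a stub, or a chord of
level at most $j$. Then $\ex(x,e)\geq\sigma^{-j}/q$, unless $e$ is a chord on
the strand of $x$ whose span contains $x$.
\end{lemma}

\begin{proof}
For a link use (\ref{eq:link}), and for a chord on another strand use
Lemma~\ref{lem:charge}. In the remaining cases $x$ is at least $g_j$ away
from the span of $e$. Then (\ref{eq:span}) gives excess at least
$g_j^\alpha\geq\sigma^{-j}/q$. \qed
\end{proof}

\begin{lemma}\label{lem:run}
Inserting $p_0,\ldots,p_k$ in order produces the cycle $p_0p_1\cdots p_k$.
Suppose we continue with the ground cities, in nondecreasing order of level,
through level $j$, where $0\leq j\leq J$. Then:
\begin{description}
\item[\textnormal{(i)}] Every tour edge is a link, a stub, or a chord of
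level at most $j$.
\item[\textnormal{(ii)}] Tour chords on the same strand have spans with
disjoint interiors.
\item[\textnormal{(iii)}] Any two points of $G_j$ differing by $2^{-j}$ are
the positions of a tour chord.
\end{description}
\end{lemma}

\begin{proof}
Between raised cities, $0\leq\omega\leq4$. So for $i\geq3$, the excess of
$p_i$ is at most $4-9$ on $\{p_{i-1},p_0\}$, at least $0$ on $\{p_0,p_1\}$,
and at least $-4$ on the other edges of $p_0\cdots p_{i-1}$. This proves the
first claim. The resulting cycle satisfies (i)--(iii) with $j=0$.

A ground city $x$ of level at most $0$ has excess $0$ on any chord with an
endpoint at position $x$, and the tour has such a chord. Its excess on every
other edge is positive, by (\ref{eq:link}), (\ref{eq:span}) and
Lemma~\ref{lem:charge}. So its insertion replaces a chord by a stub and a
chord with the same positions. This proves the case $j=0$.

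Now let $j\geq1$. When level $j$ begins, all its homes are in the tour by
(iii), and they are distinct. Suppose the cities of level $j$ before $x$ have
all split their homes. Then (i) and (ii) hold, and the home of $x$ is still
present. By (ii), no other tour chord on its strand has $x$ in its span. By
Lemma~\ref{lem:home}, $x$ splits its home too.

Finally, of two points of $G_j$ differing by $2^{-j}=qg_j$, exactly one has
level $j$. Its insertion created the chord required by (iii). \qed
\end{proof}

\section{Random Insertion}\label{sec:rand}

Lemma~\ref{lem:run} allows any order within a level. So we can handle a
random order by making many copies of the coarser cities. To keep $n$ small
we must tolerate a few cities arriving too soon, and we show that they do
only local damage. Throughout this section $b$ is large.

\emph{Copies}. Delete the ground cities of level at most $0$, and call the
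remaining cities \emph{sites}. Let $Q=q^{30}$. Make $Q^{2J-2j}$ copies of
each site of level $j$, and $Q^{2J+k-i}$ copies of $p_i$. This gives
$2^{O(q\log^2q)}$ cities. Given $n$, choose the largest $b$ for which there
are at most $n$ of them, and make up the difference with copies of $p_0$.
Then $q=\Omega(\log n/(\log\log n)^2)$.

Let $\eta=1/n$. Copies of one site are at distance $\eta$, and copies of
distinct sites $x,y$ are at distance $d(x,y)+2\eta$. Inserting a repeated
copy costs $\eta$ next to a copy of the same site, and at least $2\eta$
elsewhere. A new site $x$ costs $2d(x,y)+3\eta$ between two copies of $y$,
but at most $2d(x,y)+2\eta$ on an edge from $y$ to another site. So the
copies of each site stay consecutive, and the run projects to an insertion
run on the sites, in the order of their first copies. We study that run.

\emph{Phases}. Generate the random order by giving each copy an independent
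exponential time of rate $Q^{-2J}$. Then a site of level $j$ arrives at rate
$Q^{-2j}$. For $1\leq j\leq J$, \emph{phase $j$} is the time interval
$[Q^{2j-1},Q^{2j+1})$. Let $\ph(x)$ be the phase in which a ground site $x$
arrives. We call $x$ \emph{early} if $\ph(x)$ is less than its level. The
\emph{zone} of an early site $x$ is the closed interval of radius
$q^{24}2^{-\ph(x)}$ around it.

\emph{Faults}. The chords of the cycle $p_0\cdots p_k$ are \emph{clean}. A
site of level $j$ is \emph{regular} if it arrives in phase $j$ and splits its
home, and that edge is clean. In this case the two children are also clean.
All other ground sites are \emph{faulty}. Clean edges arise by repeated
halving, so those in the current tour satisfy (ii) of Lemma~\ref{lem:run}.
During phase $j$ they have level at most $j$.

\begin{proof}[of Theorem~\ref{thm:rand}]
By Lemmas~\ref{lem:typical} and~\ref{lem:fault} (below), with probability
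$1-o(1)$ all faulty sites lie in zones of total length at most $1/4$. There
are $q2^J/2$ sites of level $J$ in $[1,2]$, and a zone of length $\ell$
contains at most $\ell q2^J$ of them. So at least $q2^J/4$ are regular. Their
homes are distinct clean chords of the same level, so none descends from
another. Hence the final tour has length at least $q\gamma^J/4$. The copies
add at most $2$ to the bound (\ref{eq:opt}), so the ratio is $\Omega(q)$.
\qed
\end{proof}

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, all of the following hold.
\begin{description}
\item[\textnormal{(a)}] The sites $p_0,\ldots,p_k$ arrive in order before
phase $1$. Each site of level $j$ arrives in one of the phases $1,\ldots,j$.
\item[\textnormal{(b)}] The zones have total length at most $1/4$. The zone
of an early site of phase $j$ lies in $[1+2^{-j},\,2-2^{-j}]$.
\item[\textnormal{(c)}] Let $A\in\{2,q^3\}$ and $m\geq q^2A^2$. If sites
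$y_0,\ldots,y_m$ arrive in this order during phase $j$, then
$\sum_{t=1}^m\N{y_t-y_{t-1}}>Am\sigma^{-j}$.
\end{description}
\end{lemma}

\begin{proof}
For (a), $p_{i+1}$ precedes $p_i$ with probability at most $1/Q$. The
expected number of ground sites arriving before time $Q$ is at most
$\sum_{l\geq1}2q2^lQ^{1-2l}=O(q/Q)$. Each ground site, and also $p_k$, misses
its deadline with probability $e^{-Q}$, and there are $2^{O(J)}$ sites. Now
take a union bound.

Fix $j$, and cut the line into half-open \emph{cells} of length $2^{-j}$.
Given (a), only sites of level $l\geq j$ matter in phase $j$. A cell contains
at most $q2^{l-j}$ sites of level $l$, so the arrival densities of these
sites sum to at most
\[
f(s)=\sum_{l\geq j}q2^{l-j}Q^{-2l}e^{-sQ^{-2l}} .
\]
Over phase $j$, the terms with $l>j$ integrate to at most $4q/Q$, and $f$
integrates to at most $2q$.

So a cell contains at most $4q/Q$ early sites of phase $j$ in expectation.
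These sites lie in $I_j$, which meets $O(2^j)$ cells, and only $O(q^{24})$ of
those cells can contain a site violating the second claim of (b). Summing
over $j$, both the expected total length of the zones and the expected number
of violations are $O(Jq^{25}/Q)=o(1)$. This gives (b).

Consider a sequence violating (c). Let $c_t$ be the difference between the
cell indices of $y_t$ and $y_{t-1}$, and let $z_t=\lfloor\sqrt{|c_t|}\rfloor$.
As $\alpha>1/2$, we have $\N{y_t-y_{t-1}}\geq(z_t-1)\sigma^{-j}$, so
$\sum z_t\leq(A+1)m$. There are at most $(e(A+2))^m$ such sequences $(z_t)$.
Each comes from at most $\prod(4z_t+2)\leq(4A+6)^m$ sequences $(c_t)$. So
there are at most $2^{J+2}(40A^2)^m$ possible sequences of cells. For each
one, by independence, the expected number of matching sequences of sites
arriving in order is at most $(2q)^{m+1}/(m+1)!$. The failure probability for
a given $A$ is thus at most
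\[
J\,2^{J+2}\sum_{m\geq q^2A^2}\left(\frac{80e\,qA^2}{m+1}\right)^{m+1},
\]
which is $o(1)$ because $J=O(q\log q)$. \qed
\end{proof}

From now on assume (a)--(c). We claim that when a ground site $x$ splits an
edge $e$,
\begin{equation}\label{eq:cheap}
\ex(x,e)<\sigma^{-\ph(x)} .
\end{equation}
By (\ref{eq:link}), it follows that links are never split. Assume the claim
for earlier sites, and let $j=\ph(x)$. Then $x\in I_j$, so $x$ is within
$g_j$ of a point of $G_{j-1}$. The site $u$ at that point is already in the
tour. It has a tour edge that is not a link, and on all such edges $\omega$
agrees with $\N{\cdot}$. The excess of $x$ there is at most
$2\N{x-u}\leq2q^{-\alpha}\sigma^{-j}/(1-\theta)<\sigma^{-j}$, as claimed.

Say that a point $x$ is \emph{near} a chord of level $i$ if
$\N{x-u}\leq50q^2\sigma^{-i}$ for one of its endpoints $u$.

\begin{lemma}\label{lem:reach}
If $x$ splits a clean chord $e$, or a descendant of $e$, then $x$ is near
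$e$.
\end{lemma}

\begin{proof}
Let $e$ have level $i$. Choose a chain $e=e_0,e_1,\ldots,e_m$, where $x_t$
splits $e_{t-1}$ into $e_t$ and $f_t$, and $x_m=x$. All the $x_t$ arrive in
phases $j\geq i$. The edges $f_t$ form two paths, one from each endpoint of
$e$. Each $x_t$ lies on one of these paths, and along each path the $x_t$
appear in order of arrival. Let $S=\sum_t\omega(f_t)$. Summing the triangle
moves and using (\ref{eq:cheap}),
\[
S\leq\omega(e)+\sum_t\ex(x_t,e_{t-1})
\leq\sigma^{-i}+\sum_t\sigma^{-\ph(x_t)} .
\]
We charge the last sum back to the paths. Suppose $r$ of the $x_t$ on one
path have phase $j$, and the path edges between them have total weight $S'$.
By (c) with $A=2$, we have $r\sigma^{-j}\leq4q^2\sigma^{-j}+S'/2$. Sum over
both paths and all $j\geq i$, using $\sum_{j\geq i}\sigma^{-j}\leq
3\sigma^{-i}$. We get $S\leq(1+24q^2)\sigma^{-i}+S/2$, so
$S\leq50q^2\sigma^{-i}$. \qed
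\end{proof}

\begin{lemma}\label{lem:fault}
Every faulty site $x$ lies in the zone of an early site of phase at most
$\ph(x)$.
\end{lemma}

\begin{proof}
A \emph{cause} of $x$ is an earlier faulty site $z$ with
$\N{x-z}\leq q^3\sigma^{-\ph(z)}$. By induction on arrival time, we prove the
lemma together with this statement: every faulty site is early or has a
cause.

First consider a clean chord $e$ of level $i$ that was split by a faulty site
$y$ before $x$ arrived. We claim that \emph{if $x$ is near $e$, then $x$ has
a cause}. Any two points near $e$ are within
$(100q^2+1)\sigma^{-i}\leq q^3\sigma^{-i-1}$ of each other in $\N{\cdot}$. So
it suffices to find a faulty $z$ near $e$, arriving no later than $y$, with
$\ph(z)\leq i+1$. If $\ph(y)\leq i+1$, take $z=y$ and use
Lemma~\ref{lem:reach}. Otherwise, by (\ref{eq:span}) and (\ref{eq:cheap}),
$y$ is less than $2^{-\ph(y)}$ away from the span of $e$. By (b) and the
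induction hypothesis for $y$, this span meets $[1,2]$. So its midpoint $z$ is
a site of level $i+1$ with home $e$. It arrived by the end of phase $i+1$
without splitting $e$, so it is faulty. This proves the claim.

Now suppose $x$ is faulty and not early, with level and phase $j$. When $x$
arrives, there are three possibilities.
\begin{enumerate}
\item Its home is clean and in the tour. By Lemma~\ref{lem:home}, $x$ splits
neither a link nor another clean edge. Being faulty, it must split a proper
descendant of a clean chord $e$ that was split by a faulty site. By
Lemma~\ref{lem:reach} it is near $e$, and the claim applies.
\item Its home was clean, but has already been split. The site that split it
was faulty, and the claim applies to the home.
\item Its home has not appeared as a clean edge. Then $j\geq2$, and one of
$x\pm2^{-j}$ has level $j-1$. That site has arrived and is not regular, so it
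is a cause of $x$.
\end{enumerate}

Finally, follow causes back from $x$ to an early site $y$ (possibly $x$
itself). By (c) with $A=q^3$, this chain has at most $q^8$ sites in any one
phase. Therefore
\[
|x-y|^\alpha\leq\N{x-y}\leq\sum_{j\geq\ph(y)}q^{11}\sigma^{-j}
\leq q^{12}\sigma^{-\ph(y)} .
\]
As $\alpha>1/2$, this puts $x$ in the zone of $y$. \qed
\end{proof}

\section{Conclusion and Further Work}

For farthest insertion, a factor of $\log\log n$ still separates
Theorem~\ref{thm:far} from the upper bound of~\cite{RSL}. In our instance it
comes from the opening. Laying out $q$ strands adds a polynomial in $q$ to
$\OPT$, and each level lengthens the line by a factor of only
$1+\Theta(1/q)$. So we need $\Theta(q\log q)$ levels before the line
dominates. We do not know whether every insertion order has ratio
$O(\log n/\log\log n)$. For random insertion we lose a second factor of
$\log\log n$ to the copies.

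The main remaining case is farthest insertion in the Euclidean plane. By
Lemma~\ref{lem:snow}, our metric on the ground cities is within a factor
$1+1/q$ of $|x-y|^\alpha$, which embeds isometrically in Hilbert
space~\cite{Sch}. However, this small difference is essential to the proof.
Under $|x-y|^\alpha$, concavity makes a city prefer, among equally long chords
spanning it, the one with the closest endpoint. So Lemma~\ref{lem:charge}
fails there, and a constant ratio for Euclidean instances remains possible.

\end{document}
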